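\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\X{\mathcal{X}}
\def\cL{\mathcal{L}}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\term}[1]{{\bf\emph{#1}}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lattice pieces in polygonal tilings]{Lattice pieces in tilings by axis-parallel polygonal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52C22, 52C23, 03B25}
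\keywords{tiling, periodicity, dilation lemma}

\begin{abstract}
The periodic tiling conjecture is open in the plane, even for axis-parallel polygonal sets.
De Dios Pont, Greb\'ik, Greenfeld and Madrid recently proved that every topologically minimal tiling by such a set is weakly periodic, and that every such tile has a quasi-periodic tiling with a nonzero period.
We give a short proof of this theorem.
The new step is that a minimal tiling splits into pieces, each lying in one coset of a discrete group and each covering a union of parallel lines.
This comes from the dilation lemma, applied to the signed corners of the tile, and the mean ergodic theorem.
A single rational approximation then lets us apply the Greenfeld--Tao theorem on tilings of $\Z^2$.
We also recover the structure theorem for minimal tilings, in a sharper form, and decidability for tiles with algebraic vertices.
\end{abstract}

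\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be bounded and measurable.
A countable set $T\subset \R^d$ is a \term{tiling} by $\Omega$ if the translates $\Omega+t$, $t\in T$, partition $\R^d$ up to a null set.
A set is \term{periodic} if a full-rank lattice preserves it.
It is \term{quasi-periodic} if it can be partitioned into finitely many periodic sets, and \term{weakly periodic} if it can be partitioned into finitely many sets that each have a nonzero period.

According to the \term{periodic tiling conjecture}, a set that has a tiling has a periodic one.
This is true on the line \cite{LW} and false in high dimensions \cite{GTcounter}; a counterexample in dimension three has been announced \cite{OpenAI}.
Bhattacharya \cite{Bh} proved the analogue in $\Z^2$, where Greenfeld and Tao \cite{GT} then showed that all tilings are weakly periodic.
In $\R^2$ only special cases are known, among them topological disks \cite{GBN,Kenyon} and polygonal sets with rational vertices \cite{rational}.

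We consider \term{axis-parallel polygonal sets}: bounded regular open subsets of $\R^2$ bounded by finitely many horizontal and vertical segments.
They need not be connected, and their vertices are arbitrary real points.
The periodicity of their tilings was established by de Dios Pont, Greb\'ik, Greenfeld and Madrid \cite{DGGM}, and our purpose is to give a much shorter proof.

\subsection{Main results}
A tiling is \term{topologically minimal} if it is a weak limit of translates of every tiling in its orbit closure.
By Birkhoff's theorem, every orbit closure contains such a tiling.
A \term{vertical column} is a nonempty set of translations on one vertical line whose tiles are disjoint and cover a union of vertical lines.
We write $T_c$ for the union of the vertical columns contained in $T$, and $\Omega\oplus P$ for the region covered by the tiles $\Omega+t$, $t\in P$.

We begin with the structure of minimal tilings.

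\begin{theorem}[Structure of minimal tilings]\label{thm:structure}
Let $T$ be a topologically minimal tiling by an axis-parallel polygonal set $\Omega$.
Up to exchanging the axes,
$$T=T_c\sqcup T_1\sqcup\dots\sqcup T_m,\qquad m\ge0,$$
where each $T_j$ lies in a single coset of a lattice, and each $\Omega\oplus T_j$ is a periodic union of vertical lines.
\end{theorem}

This sharpens \cite[Theorem~1.2]{DGGM}, where the conclusion is that $T_j$ has finite local complexity.
The main result is the following, which is \cite[Theorem~1.3]{DGGM}.

\begin{theorem}[Periodicity]\label{thm:main}
Let $T$ be a topologically minimal tiling by an axis-parallel polygonal set $\Omega$.
Then $T$ is weakly periodic.
Moreover, $\Omega$ has a quasi-periodic tiling that is invariant under a nonzero translation.
\end{theorem}

The proof in \cite{DGGM} first obtains finite local complexity by analyzing earthquakes in weak limits.
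It then carries the fine structure of a discrete tiling back through a sufficiently faithful rational approximation.
We replace both stages by Theorem~\ref{thm:pieces}, which cuts $T$ into pieces that already lie in cosets of discrete groups.
On such a coset a rational approximation is an injective affine map, so periods pull back at once (Section~\ref{sec:rational}).
What remains is one-dimensional (Section~\ref{sec:slices}).
The only theorem on tilings that we quote is the weak periodicity theorem in $\Z^2$, which \cite{DGGM} also uses.

Several ingredients have earlier sources.
The dilation lemma goes back to Tijdeman \cite{Tij}.
Its form for integer annihilators is due to Kari and Szabados \cite{KS}, and was taken to $\R^d$ by Herva and Kari \cite{HK}.
Combining it with an invariant measure and spectral theory is Bhattacharya's idea \cite{Bh}.
The closest precedent for Theorem~\ref{thm:pieces} is \cite[Theorem~1.7]{GGRT}, which splits a tiling of the two-dimensional torus into rational parts that slide.
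Sliding parts of planar tilings appear in \cite{Kenyon,rational}, and approximation by a $\Q$-linear map is taken from \cite[Section~4]{DGGM}.

Two further conclusions of \cite{DGGM} follow quickly.
Here $T$ has \term{finite local complexity} if every bounded subset of $T-T$ is finite.

\begin{corollary}\label{cor:flc}
An axis-parallel polygonal set that has a tiling of finite local complexity has a periodic tiling.
\end{corollary}

\begin{corollary}\label{cor:decide}
There is an algorithm that decides whether a given axis-parallel polygonal set with real algebraic vertices tiles $\R^2$.
\end{corollary}

\begin{remark}[Scope]
We do not reprove two other results of \cite{DGGM}: weak periodicity of non-minimal tilings of finite local complexity, and the oracle version of Corollary~\ref{cor:decide}.
Neither is needed above.
Nor do we settle the periodic tiling conjecture for this class, since the lattices in Theorem~\ref{thm:structure} need not be commensurable; see the example in \cite[Section~3.2]{Bolzano}.
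\end{remark}

\section{Definitions and notation}\label{sec:definitions}

We write $p_1$ for the first coordinate, $\langle D\rangle$ for the group generated by $D$, and $\delta_v$ for the indicator of $\{v\}$.
A set $S$ is \term{$h$-periodic} if $S+h=S$.
Convolution is discrete: $(k*w)(z)=\sum_v k(v)w(z-v)$ for finitely supported $k$.

{\bf Boxes and packings.}
Fix $\Omega$, and let $x_0<x_1<\cdots$ and $y_0<y_1<\cdots$ be the coordinates of its vertices.
After changing it by a null set, we regard $\Omega$ as a union of some of the \term{boxes} $[x_i,x_{i+1})\times[y_j,y_{j+1})$.
A set $P$ is a \term{packing} if the tiles $\Omega+t$, $t\in P$, are disjoint up to null sets.
Its points are then at least $\eta$ apart, where $\eta$ is the shortest side of a box.
The function $c_P=\sum_{t\in P}\1_{\Omega+t}$ is constant on a small square $z+[0,\epsilon)^2$ at every point $z$.
Hence the tiles of a packing are exactly disjoint, and those of a tiling cover every point.
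We call $\Omega\oplus P$ the \term{region} of $P$.
A region is \term{vertical} if it is a union of vertical lines.
Horizontal regions and horizontal columns are defined symmetrically.

{\bf Corners.}
The \term{corner function} of $\Omega$ is the sum over its boxes
$$f=\sum\bigl(\delta_{(x_i,y_j)}-\delta_{(x_{i+1},y_j)}-\delta_{(x_i,y_{j+1})}+\delta_{(x_{i+1},y_{j+1})}\bigr).$$
Let $V$ be its support and $G=\langle V\rangle$.
Let $\cL$ be the finite family of those \emph{discrete} subgroups of $\R^2$ that are generated by a subset of $V-V$.
We call a packing $P$ \term{cornerless} if $f*\1_P=0$.

\begin{lemma}\label{lem:corners}
Let $P$ and $P'$ be packings.
\begin{enumerate}
\item[(i)] If $f*\1_P=f*\1_{P'}$, then $c_P-c_{P'}$ has the form $u_1(x)+u_2(y)$.
\item[(ii)] $P$ is cornerless if and only if its region is vertical or horizontal.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x'<x$ and $y'<y$ we have, box by box,
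$$c_P(x,y)-c_P(x',y)-c_P(x,y')+c_P(x',y')=\sum_{z\in(x',x]\times(y',y]}(f*\1_P)(z).$$
This gives (i) and, using small rectangles, the ``if'' part of (ii).
If $P$ is cornerless, then $c_P=u_1(x)+u_2(y)$ by (i).
As $c_P$ takes at most two values, $u_1$ or $u_2$ is constant.
\end{proof}

In particular, tilings are cornerless, and a nonempty cornerless packing contained in a line is a column.

{\bf Weak limits.}
Packings converge \term{weakly} if their counting measures converge vaguely.
In this topology the packings form a compact metrizable space, on which translations act continuously.
The tilings form a closed subset, and so do the cornerless packings.

\section{Dilation and lattice pieces}\label{sec:pieces}

This section contains the main step.

\begin{theorem}\label{thm:pieces}
Every topologically minimal tiling can be partitioned into cornerless sets, each contained in a coset of a group in $\cL$.
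\end{theorem}

We call these sets \term{pieces}; there may be infinitely many.
For a finitely supported $k$ and an integer $r\ge1$, put $k_r=\sum_vk(v)\delta_{rv}$.
Set $q=\|f\|_1!$.
We include the usual proof of the dilation lemma \cite{KS,HK}.

\begin{lemma}[Dilation]\label{lem:dilation}
If $f*\1_S=0$, then $f_r*\1_S=0$ for every positive $r\equiv1\pmod q$.
\end{lemma}

\begin{proof}
Let $p>\|f\|_1$ be prime.
Modulo $p$, the function $f_p$ is the $p$-th convolution power of $f$, so $p$ divides every value of $f_p*\1_S$.
These values have modulus at most $\|f\|_1<p$, so they vanish.
Since $\|f_p\|_1=\|f\|_1$, we can iterate over the prime factors of $r$.
\end{proof}

The idea is to let $\Lambda$ be generated by the vectors of $V-V$ along which the tiling recurs with positive frequency.
Separation of the tiles forces $\Lambda$ to be discrete.
After dilation, corners in different cosets of $\Lambda$ almost never meet, so each coset has to cancel on its own.

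\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Let $\X$ be the orbit closure of a minimal tiling $T$, and let $\mu$ be a translation-invariant Borel probability measure on $\X$.

\emph{Step 1: A unitary action of $G$.}
Put $Y_0=\{S\in\X:0\in S\}$ and $Y=\bigcup_{g\in G}(Y_0+g)$.
For Borel $B\subseteq Y$ define
$$\nu(B)=\int_\X\#\{z\in[0,1)^2:S-z\in B\}\,d\mu(S).$$
Only points of the countable set $S+G$ are counted; on $Y_0$ this is the Palm measure of $\mu$.
We have $\nu(Y_0)<\infty$, and the invariance of $\mu$ makes $\nu$ invariant under $G$.
Covering the plane by unit squares, we also see that
\begin{equation}\label{eq:null}
\text{if $\nu(B)=0$, then $\mu$-almost every $S$ has no translate in $B$.}
\end{equation}

Let $G$ act on $L^2(Y,\nu)$ by $U_gw(S)=w(S+g)$, and write $U(k)=\sum_gk(g)U_g$.
The function $\chi=\1_{Y_0}$ lies in $L^2$ and satisfies
\begin{equation}\label{eq:dictionary}
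U(k)\chi(S)=(k*\1_S)(0).
\end{equation}
By the mean ergodic theorem, $E_h=\lim_N\frac1N\sum_{n=1}^NU_{nh}$ is the orthogonal projection onto the $U_h$-invariant functions.
These projections preserve nonnegativity.
They commute with one another, with every $U_g$, and with restriction to $G$-invariant sets.

Fix Borel representatives of the functions $E_h\chi$, and define the \term{type} of $S\in Y$ to be
$$\{h\in V-V:\ E_h\chi(S+g)>0\text{ for some }g\in G\}.$$
The sets $Y_D$ of tilings of type $D$ form a finite $G$-invariant partition of $Y$.
In Steps 2 and 3 we fix $D$ with $\nu(Y_D)>0$ and put $\Lambda=\langle D\rangle$ and $w=\chi\1_{Y_D}$.
The translates of $Y_0\cap Y_D$ cover $Y_D$, so $w\ne0$.

\emph{Step 2: $\Lambda$ is discrete.}
Let $h\in D$, and let $w'\ge0$ be a nonzero element of $L^2$ that vanishes off $Y_D$.
By the definition of type, there is $g\in G$ with
$$0<\langle w',U_gE_h\chi\rangle=\langle E_hw',U_g\chi\rangle,$$
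so $E_hw'\ne0$.
Applying this repeatedly, we find that $w^*=\bigl(\prod_{h\in D}E_h\bigr)w$ is nonzero, nonnegative and $\Lambda$-invariant.

If $A\subset\Lambda$ is finite with $\diam A<\eta$, then $\sum_{g\in A}U_gw\le1$, because tilings are $\eta$-separated.
Averaging preserves this inequality, so $|A|\,w^*=\sum_{g\in A}U_gw^*\le1$.
Thus $|A|$ is bounded, and $\Lambda$ is discrete.
That is, $\Lambda\in\cL$.

\emph{Step 3: Each coset cancels separately.}
For $\kappa\in G/\Lambda$ let $f^\kappa=f\1_\kappa$.
We claim that
\begin{equation}\label{eq:split}
U(f^\kappa)w=0\qquad\text{for every }\kappa\in G/\Lambda.
\end{equation}
Put $\rho(g)=\langle U_gw,w\rangle\ge0$.
For $r=1+nq$, Lemma~\ref{lem:dilation} and \eqref{eq:dictionary} give
$$0=\|U(f_r)w\|^2=\sum_\kappa\|U(f^\kappa_r)w\|^2+\sum_{v-v'\notin\Lambda}f(v)f(v')\,\rho\bigl(r(v-v')\bigr).$$
Each difference $h=v-v'$ that contributes to the last sum lies in $(V-V)\setminus D$, so $E_hw=0$.
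Hence the sequence $\rho(rh)$, $r\ge1$, has mean zero.
Being nonnegative, it has mean zero along $r=1+nq$ as well.
Therefore, for each $\kappa$, the sequence $\|U(f^\kappa_{1+nq})w\|^2$ has mean zero.

It remains to undo the dilation.
By Bochner's theorem, $\rho(g)=\int\xi(g)\,d\sigma(\xi)$ for a finite positive measure $\sigma$ on the characters of $G$.
Thus
$$\|U(f^\kappa_{1+nq})w\|^2=\int|\Phi_\xi(n)|^2\,d\sigma(\xi),\qquad
\Phi_\xi(n)=\sum_{v\in\kappa}f(v)\,\xi(v)\,\xi(qv)^n.$$
Collecting equal frequencies, write $\Phi_\xi(n)=\sum_\zeta a_\zeta\zeta^n$, a finite sum over distinct $\zeta$ of modulus one.
The mean of $|\Phi_\xi(n)|^2$ is $\sum_\zeta|a_\zeta|^2$.
By bounded convergence it vanishes for $\sigma$-almost every $\xi$, and for such $\xi$ we have $\Phi_\xi(0)=0$.
Taking $n=0$ in the display proves \eqref{eq:split}.

\emph{Step 4: Conclusion.}
By Steps 2 and 3 and \eqref{eq:dictionary}, $\nu$-almost every $S\in Y$ has a type $D$ such that $\langle D\rangle\in\cL$ and $(f^\kappa*\1_S)(0)=0$ for all $\kappa\in G/\langle D\rangle$.
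By \eqref{eq:null}, there is $S\in\X$ such that all its translates in $Y$ have this property.

Let $C$ be a coset of $G$ that meets $S$.
The tilings $S-z$, $z\in C$, lie in $Y$ and have a common type $D$.
If $K\subseteq C$ is a coset of $\langle D\rangle$ and $z\in C$, then
$$(f*\1_{S\cap K})(z)=(f^{z-K}*\1_S)(z)=0.$$
The left side also vanishes for $z\notin C$.
So $S\cap K$ is cornerless, and these sets partition $S$ into pieces.

Finally, minimality gives translates $S_n$ of $S$ that converge to $T$.
For each $t\in T$ choose $t_n\in S_n$ with $t_n\to t$.
Pass to a diagonal subsequence along which, for all $t,t'\in T$, both the group of the piece containing $t_n$ and the relation ``$t_n$ and $t'_n$ are in the same piece'' are eventually constant.
The limiting relation partitions $T$.
Each class is a weak limit of cornerless subsets of cosets of one group in $\cL$.
It is therefore cornerless and, the group being closed, lies in one coset of it.
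\end{proof}

\section{Rational approximation and weak periodicity}\label{sec:rational}

We use the following form of \cite[Theorem~1.4]{GT}.

\begin{theorem}[Greenfeld--Tao]\label{thm:GT}
For every finite nonempty $F\subset\Z^2$ there is a finite set $K\subset\Z^2\setminus\{0\}$ such that every $A$ with $F\oplus A=\Z^2$ is a disjoint union of $k$-periodic sets $A_k$, $k\in K$.
\end{theorem}

Our aim is to transfer this to pieces.

\begin{proposition}\label{pr:weak}
For each $\Lambda\in\cL$ there is a finite set $H_\Lambda\subset\Lambda\setminus\{0\}$ of pairwise nonparallel vectors with the following property.
If $P$ is a cornerless subset of a tiling and lies in a coset of $\Lambda$, then $P$ is a disjoint union of $h$-periodic sets $P_h$, $h\in H_\Lambda$.
\end{proposition}

Choose a $\Q$-linear map $\varphi\colon\R\to\Q$, and put $\pi(x,y)=(\varphi(x),\varphi(y))$, so that
\begin{itemize}
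\item $\varphi(x_0)<\varphi(x_1)<\cdots$ and $\varphi(y_0)<\varphi(y_1)<\cdots$ are integers;
\item $\pi$ is injective on every $\Lambda\in\cL$.
\end{itemize}
To obtain it, send the elements of a $\Q$-basis of $\R$ to nearby rationals.
If they are near enough, the finitely many inequalities persist, and a basis of each $\Lambda\in\cL$ stays linearly independent.
Then multiply by a common denominator.
Note that $\pi(G)\subseteq\Z^2$.

Let $\Omega'$ be the union of the boxes $[\varphi(x_i),\varphi(x_{i+1}))\times[\varphi(y_j),\varphi(y_{j+1}))$ that correspond to the boxes of $\Omega$.
The next lemma is a version of the approximation theorem in \cite[Section~4]{DGGM}.

\begin{lemma}\label{lem:approx}
If $T$ is a tiling by $\Omega$, then the sets $\Omega'+\pi(t)$, $t\in T$, partition $\R^2$.
\end{lemma}

\begin{proof}
First apply $\varphi$ only to the first coordinates of the corners of all the boxes of all the tiles.
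The original boxes cut any horizontal line into consecutive intervals $[z_n,z_{n+1})$, $n\in\Z$.
The new boxes meet this line in the intervals $[\varphi(z_n),\varphi(z_{n+1}))$.
These are consecutive and have length at least $1$, so they again partition the line.
Thus the new boxes partition the plane.
Now repeat with second coordinates and vertical lines.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:weak}]
Translate the tiling $T\supseteq P$ so that $P\subseteq\Lambda$, and put $A=\pi(P)\subseteq\Z^2$.
The corner function of $\Omega'$ is the push-forward of $f$ under $\pi$.
Pushing forward the identity $f*\1_P=0$ shows that $A$ is cornerless for $\Omega'$.
By Lemma~\ref{lem:corners}, $\Omega'\oplus A$ is a union of lines parallel to some $e\in\{(1,0),(0,1)\}$.

Let $F=\Omega'\cap\Z^2$.
Then $(\Omega'+z)\cap\Z^2=F+\lceil z\rceil$ for every $z$, where both coordinates are rounded up.
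So Lemma~\ref{lem:approx} gives
$$F\oplus(A\sqcup B)=\Z^2,\qquad B=\{\lceil\pi(t)\rceil:t\in T\setminus P\}.$$
The set $F\oplus A$ is $e$-periodic, and hence so is its complement $F\oplus B$.

We separate $A$ from $B$ by doubling the scale and sliding $B$ by half a step; compare \cite[Lemma~4.2]{rational}.
Put $F^*=2F+\{0,1\}^2$.
Then $F^*\oplus(2A\sqcup2B)=\Z^2$, and $F^*\oplus2B$ is $e$-periodic.
Consequently
$$A^*=2A\sqcup(2B+e)$$
is a tiling of $\Z^2$ by $F^*$, and $A^*\cap2\Z^2=2A$.
Theorem~\ref{thm:GT} partitions $A^*$ into $k$-periodic sets $A^*_k$, $k\in K$, where $K$ depends only on $F^*$.
The sets $\{t\in\Lambda:2\pi(t)\in A_k^*\}$ then partition $P$.
If one of them is nonempty, then $k=\pi(h)$ for a unique $h\in\Lambda$, and that set is $h$-periodic.
Take these finitely many $h$, and merge parallel ones by passing to a common multiple.
\end{proof}

\section{Periodicity of regions}\label{sec:slices}

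\subsection{Pieces without columns}
The following is an analogue of the slicing argument in \cite[Section~5]{GT}.

\begin{proposition}\label{pr:slices}
Each $\Lambda\in\cL$ has a finite-index subgroup $\Lambda^*$ with the following property.
Let $P$ be a nonempty cornerless subset of a tiling that lies in a coset of $\Lambda$ and contains no vertical or horizontal column.
Then $\Lambda$ is a lattice, and some $\Lambda^*$-invariant packing has the same region as $P$.
\end{proposition}

\begin{proof}
We may assume $P\subseteq\Lambda$.
Since $P$ is not a column, it is not contained in a line, so $\Lambda$ is a lattice.
Write $P=\bigsqcup P_h$ as in Proposition~\ref{pr:weak}, and fix $h\in H_\Lambda$.
Choose a basis $a,g$ of $\Lambda$ with $h=\ell a$, $\ell\ge1$, and cut $P_h$ into the slices $R_n=P_h\cap(\Z a+ng)$.
We will find $N\ge1$, independent of $P$, such that
\begin{equation}\label{eq:slices}
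\Omega\oplus R_{n+N}=(\Omega\oplus R_n)+Ng\qquad\text{for all }n\in\Z.
\end{equation}
Then $(R_0\cup\dots\cup R_{N-1})+\Z Ng$ is a $\langle h,Ng\rangle$-invariant packing with the same region as $P_h$.
The union of these packings over $h$ proves the proposition, with $\Lambda^*$ the intersection of their lattices.

\emph{The corners of the slices repeat.}
For $\zeta^\ell=1$, let $e_\zeta$ be the function that equals $\zeta^j$ at $ja$ and vanishes off $\Z a$.
As the slices are $h$-periodic,
$$\1_{R_n}=\sum_\zeta\gamma_\zeta(n)\,\delta_{ng}*e_\zeta,$$
where each sequence $\gamma_\zeta$ takes at most $2^\ell$ values.
Let $k$ be the convolution of $f$ with all $\delta_0-\delta_{h'}$, $h'\in H_\Lambda\setminus\{h\}$.
Then $k*\1_{P_h}=k*\1_P=0$.
Convolution with $k$ preserves the eigenspaces of translation by $a$, so for each $\zeta$,
$$\sum_n\gamma_\zeta(n)\,\delta_{ng}*k*e_\zeta=0.$$

Suppose that $f*e_\zeta\ne0$.
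A nonzero function supported in a strip parallel to $h$ has no period transverse to $h$.
Hence $k*e_\zeta$ is nonzero too, and it is supported in such a strip.
Choose $z$ in its support.
Evaluating the last identity at $z+ng$ gives a nontrivial linear recurrence of finite order,
$$\sum_j(k*e_\zeta)(z-jg)\,\gamma_\zeta(n+j)=0\qquad(n\in\Z),$$
whose coefficients do not depend on $P$.
If the order is $s$, then any $s$ consecutive terms determine $\gamma_\zeta$ in both directions.
By the pigeonhole principle, $\gamma_\zeta$ has a period of at most $2^{\ell s}$.
So there is $N$, independent of $P$, that is a period of $\gamma_\zeta$ whenever $f*e_\zeta\ne0$.
For every $n$, the packings $R=R_n$ and $R'=R_{n+N}-Ng$ therefore satisfy $f*\1_R=f*\1_{R'}$.

\emph{Their regions repeat.}
By Lemma~\ref{lem:corners}, $d=c_R-c_{R'}$ has the form $u_1(x)+u_2(y)$, and it vanishes outside a strip parallel to $h$.
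If $h$ is not horizontal, then any two horizontal lines contain points outside the strip with the same abscissa, so $d$ depends only on $x$.
Likewise, if $h$ is not vertical, then $d$ depends only on $y$.
Thus $d=0$ when $h$ is oblique.

By symmetry it remains to treat vertical $h$.
If $d\ne0$, then some vertical line is covered by the tiles of one of $R,R'$ and missed by those of the other.
But $R$ and $R'$ lie on one vertical line, so all their tiles have the same projection under $p_1$.
Hence one of the two sets is empty, and the other is nonempty and cornerless.
Then $R_n$ or $R_{n+N}$ is a column, contrary to the hypothesis.
This proves \eqref{eq:slices}.
\end{proof}

\subsection{Tilings of the line}
For the columns we use Newman's pigeonhole argument \cite{Newman}; see also \cite{LW}.
Intervals below are of the form $[a,b)$.

\begin{lemma}\label{lem:line}
Let $I$ be a nonempty finite union of bounded intervals, and let $X_1,\dots,X_m$, $m\ge0$, be periodic, locally finite unions of intervals.
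Suppose that the sets $X_j$ and $I+d$, $d\in D$, partition $\R$.
Then $D,X_1,\dots,X_m$ have a common period $\beta>0$.
\end{lemma}

\begin{proof}
We may assume that $\min I=0$ and that no $X_j$ is $\R$.
Let $\beta_j>0$ be a period of $X_j$.
The components of the sets $I+d$ and $X_j$ form a two-sided sequence of consecutive intervals.
Label a component of $I+d$ by the corresponding component of $I$, and a component of $X_j$ by $j$ and its length.
There are finitely many labels, so arbitrarily long blocks of labels occur twice.
This gives $\beta>0$ and an interval $J$, longer than $\diam I$ and every $\beta_j$, on which $D$ and each $X_j$ agree with their translates by $\beta$.

The sets $X_j$ and $X_j+\beta$ are both $\beta_j$-periodic, so they are equal.
Hence $D$ and $D'=D+\beta$ tile the same set by $I$.
Suppose that they differ to the right of $J$, and let $d$ be the first point where they do, say $d\in D\setminus D'$.
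Then $d\in I+d'$ for some $d'\in D'$ with $d-\diam I<d'<d$.
So $d'\in D$, although $I+d'$ meets $I+d$, a contradiction.
To the left of $J$ the argument is the same, using right endpoints.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Structure}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Partition $T$ into nonempty pieces by Theorem~\ref{thm:pieces}.
If there is only one piece and it contains a column, split it into that column and the rest.
Now either $T$ is a single piece without columns, or there are at least two pieces.
In the second case their regions are disjoint, so by Lemma~\ref{lem:corners} they are all vertical, after exchanging the axes if necessary.
In both cases every piece has a vertical region and contains no horizontal column.

The region of $T_c$ is vertical.
So for every piece $P$, the set $P\setminus T_c$ has a vertical region.
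It is therefore cornerless, and it contains no column.
If it is nonempty, Proposition~\ref{pr:slices} shows that it lies in a lattice coset and that its region is invariant under one of the finitely many lattices $\Lambda^*$.
Each such region contains a tile, so their densities are bounded below by a positive constant.
Being disjoint, they are finite in number.
Take the nonempty sets $P\setminus T_c$ as $T_1,\dots,T_m$.
\end{proof}

\subsection{Periodicity}\label{subsec:periodicity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:pieces} and Proposition~\ref{pr:weak}, $T$ is a disjoint union of sets that each have a period in the finite set $\bigcup_{\Lambda\in\cL}H_\Lambda$.
Grouping these sets by period shows that $T$ is weakly periodic.

\emph{A quasi-periodic tiling.}
Decompose $T$ as in the preceding proof, and write $\Omega\oplus T_j=X_j\times\R$.
Proposition~\ref{pr:slices} gives a periodic packing $S_j$ with this region, for $1\le j\le m$.
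Put $I=p_1(\Omega)$ and $D=p_1(T_c)$.
The column over $d\in D$ has region $(I+d)\times\R$.
So Lemma~\ref{lem:line} applies, and $D,X_1,\dots,X_m$ have a common period $\beta$.

If $T_c\ne\emptyset$, choose a column $\{d\}\times K$.
Then $K$ is a tiling of $\R$ by any nonempty vertical slice of $\Omega$, so it is periodic by Lemma~\ref{lem:line}.
Hence $S_0=D\times K$ is a periodic packing with the same region as $T_c$, namely $X_0\times\R$ with $X_0=I+D$.
If $T_c=\emptyset$, we omit the index $0$.
The union $S=\bigsqcup_jS_j$ is a quasi-periodic tiling.

\emph{A common period.}
If there is only one set $S_j$, then $S$ is periodic.
Otherwise each $X_j$ is a nonempty proper subset of $\R$, and its periods form a discrete group.
The projection $p_1$ maps the period lattice of $S_j$ into this group, so $S_j$ has a period $(0,\alpha_j)$ with $\alpha_j>0$.
We compare the $\alpha_j$ by an area count, as in \cite[Section~12.1]{DGGM}, in the manner of Dehn \cite{Dehn}.

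Let $u(x)$ be the length of the vertical slice of $\Omega$ over $x$.
Let $M_j$ be the multiset of first coordinates of the points of $S_j\cap(\R\times[0,\alpha_j))$; it is periodic and nonempty.
Measuring each vertical line modulo $\alpha_j$ gives
$$\sum_{z\in M_j}u(x-z)=\alpha_j\1_{X_j}(x).$$
Apply any $\Q$-linear map $\lambda\colon\R\to\Q$ and average over $x$.
Since $\lambda\circ u$ is a compactly supported step function, we get
$$\dens(M_j)\int_\R\lambda(u(x))\,dx=\lambda(\alpha_j)\dens(X_j).$$
Both densities are positive, so $\lambda$ vanishes on all the $\alpha_j$ or on none.
As $\lambda$ is arbitrary, the $\alpha_j$ are rational multiples of one another.
A common multiple $\alpha>0$ gives the period $(0,\alpha)$ of $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flc}]
Finite local complexity passes to the orbit closure, so we may start from a minimal tiling $T$ that has it.
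We keep the notation above.
If $m=0$, then $S=S_0$ is periodic, so let $m\ge1$.
Each $T_j$ is relatively dense and lies in a coset of a lattice $\Lambda_j$, and $S_j$ is $\Lambda_j^*$-invariant.
Every point of $T_1$ is within a bounded distance of $T_j$.
By finite local complexity, $T_1$ lies in finitely many cosets of $\Lambda_j$, and hence of $\Lambda_1\cap\Lambda_j$.
So this intersection has rank two, and $S_1,\dots,S_m$ are invariant under a common lattice $\Gamma$.

If $T_c=\emptyset$, we are done.
Otherwise $\Gamma$ contains a vector $(0,\alpha)$ such that $\alpha>0$ is a period of $K$.
It also contains a vector $(n\beta,\gamma)$ with $n\ge1$, because $p_1(\Gamma)$ and $\beta$ lie in the discrete group of periods of $X_1$.
Replace $S_0$ by $\bigl((D\cap[0,n\beta))\times K\bigr)+\Z(n\beta,\gamma)$, which has the same region.
The resulting tiling has both vectors as periods.
\end{proof}

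\subsection{Decidability}

\begin{proof}[Proof of Corollary~\ref{cor:decide}]
By Tarski's theorem \cite{Tarski}, first-order sentences about the ordered field $\R$ with real algebraic parameters are decidable.
We use two sequences of such sentences.

Let $\Psi_N$ say that the region of some packing contains $[-N,N]^2$.
This is first-order, since the number of tiles that meet the square has a computable bound.
By compactness, $\Omega$ tiles if and only if every $\Psi_N$ holds.

Let $\Theta_N$ say that there are $\beta\in(0,N]$ and at most $N$ triples $(Q_j,a_j,b_j)$ as follows.
Each $Q_j$ is a set of at most $N$ vectors; these vectors and $a_j,b_j$ have norm at most $N$; and $|\det(a_j,b_j)|\ge1/N$.
The functions
$$c_j=\sum_{z\in Q_j}\ \sum_{k,l\in\Z}\1_{\Omega+z+ka_j+lb_j}$$
are independent of $y$, are $\beta$-periodic in $x$, and sum to $1$.
It suffices to test the invariances at points of norm at most $2N$, under $(\beta,0)$ and vertical translations of length at most $1$, and to test the sum on $[0,\beta]\times\{0\}$.
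Only $k,l$ below a computable bound then contribute, so $\Theta_N$ is first-order.
Each $\Theta_N$ implies that $\Omega$ tiles.
Conversely, if $\Omega$ tiles, the tiling of Section~\ref{subsec:periodicity} shows that some $\Theta_N$ holds, possibly with the axes exchanged.

For $N=1,2,\dots$, test $\Psi_N$ and both versions of $\Theta_N$.
Eventually $\Psi_N$ fails or $\Theta_N$ holds, and this decides the question.
\end{proof}

\end{document}
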